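# The Witten genus for sources of higher dimension

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $Y$ be a compact connected complex manifold of dimension $d$. We say that $Y$ has *genus one* if $H^1(Y,\mathcal O)$ is a line and $H^q(Y,\mathcal O)=0$ for $q\ge 2$. Elliptic curves, Hopf manifolds, Calabi–Eckmann manifolds and surfaces of class VII all have genus one.

For such a $Y$, choose a $\bar\partial$-closed form $\eta$ spanning $H^1(Y,\mathcal O)$, and put $D_z=\bar\partial+z\eta$. The integer
$$
m(\lambda)=\sum_q(-1)^{q+1}\dim H^q\big(\Omega^{0,*}(Y)[[z-\lambda]],\,D_z\big)
$$
is zero for $\lambda$ outside a discrete subset of $\mathbb C$. We define the *Eisenstein series* of $(Y,\eta)$ by
$$
E_k(Y,\eta)=\sum_{\lambda\ne0}m(\lambda)\,\lambda^{-k}.
$$
The *Witten class* of a complex manifold $X$ with source $Y$ is the element of $\bigoplus_pH^p(X,\Omega^p_X)$ given by
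$$
\log\operatorname{Wit}(X,Y,\eta)=\sum_{k\ge d+2}(k-1)!\,E_k(Y,\eta)\operatorname{ch}_k(TX).
$$
Here $\operatorname{ch}_k=\operatorname{tr}(\mathrm{At}^k)/k!$, where $\mathrm{At}$ is the Atiyah class. If $Y=\mathbb C/\Lambda$ and $\int dw\wedge\eta=1$, then $m$ is the characteristic function of $2\pi i\Lambda$, and this is the usual Witten class.

Costello [Cos11b] obtained the usual Witten class by quantizing the cotangent theory of holomorphic maps from an elliptic curve to $X$. In this paper we find the obstruction to quantization for every compact source. We then show that the class above is the partition function for every source of genus one, up to terms of degree at most $d$.

**0.1.** We work near the constant maps. A *quantization* means a $\mathbb C^\times$-invariant quantization in the sense of [Cos11a, Cos11b], with gauge fixed by any Hermitian metric on $Y$. A *trivialization* of a closed form of holomorphic degree $k$ means a primitive lying in the step $F^k$ of the Hodge filtration. Theorems A and B hold, and are proved, with any $L_\infty$ space as target.

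**Theorem A.** *Let $Y$ be any compact connected complex manifold of dimension $d$.*

1. *The obstruction to quantization is the transgression, to the complex of local functionals, of*
$$
\operatorname{An}(Y,X)=\sum_{k=1}^{d+1}\operatorname{Td}_{d+1-k}(Y)\operatorname{ch}_k(TX).
$$
*A quantization exists if and only if this transgression is exact.*
2. *Every trivialization of $\operatorname{An}(Y,X)$ on $Y\times X$ gives a quantization.*
3. *If a quantization exists, then $\operatorname{ch}_{d+1}(TX)=0$ in $H^{d+1}(X,\Omega_X^{d+1})$.*

One way to trivialize $\operatorname{An}(Y,X)$ is to trivialize one of the two factors in each summand. We call the resulting quantizations *split*.

**0.2.** The derived space of maps $Y\to X$ near the constants has tangent complex $TX\otimes H^*(Y,\mathcal O)$. The sources of genus one are those for which this space is $T[-1]X$. A quantization then gives a projective volume form $d\mathrm{Vol}_Y$ on $T[-1]X$, which we compare with the standard one $d\mathrm{Vol}_0$ of [Cos11b, §8].

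**Theorem B.** *Let $Y$ have genus one. The series $E_k(Y,\eta)$ converges absolutely for $k\ge d+2$. For every quantization,*
$$
d\mathrm{Vol}_Y=e^{B}\,\operatorname{Wit}(X,Y,\eta)\;d\mathrm{Vol}_0,
$$
*where $B$ has components only in form degrees $\le d$. For a split quantization $B=\sum_{k=1}^d b_k\operatorname{ch}_k(TX)$, where the constants $b_k$ depend only on the choices made on $Y$.*

The range $k\ge d+2$ is optimal in every dimension: on a Hopf manifold, $E_{d+1}$ does not converge absolutely. For an elliptic curve with a flat metric and the zero trivialization of $\operatorname{Td}_1$, we have $b_1=0$, and we recover Costello's formula.

Suppose that $X$ is compact and the quantization is split. By [Cos11b, §8], integration against $d\mathrm{Vol}_Y$ is then $\alpha\mapsto\int_Xe^B\operatorname{Wit}(X,Y,\eta)\,\alpha$. The *partition function* is the integral of $1$. We normalize $\int_X$ so that it computes Chern numbers.

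**0.3.** For Hopf manifolds we can also determine $B$. Let $q=(q_1,\dots,q_d)$ with $0<|q_j|<1$, and let $Y_q=(\mathbb C^d\setminus0)/q^{\mathbb Z}$. Writing $q^{\nu+1}=q^\nu q_1\cdots q_d$, put
$$
\Theta_q(z)=\prod_{\nu\in\mathbb N^d}(1-q^\nu e^{-z})\,(1-q^{\nu+1}e^{z})^{(-1)^{d-1}}.
$$
For $d=1$ this is a theta function. For $d=2$ its reciprocal is the elliptic gamma function, and in general it is a multiple elliptic gamma function [Nis01] or its reciprocal.

**Theorem C.** *Let $X$ be a compact complex manifold of dimension $n$, with Chern roots $x_i$ and a trivialization of $\operatorname{ch}_{d+1}(TX)$. With $\eta$ as in §8.2, there is a split quantization on $Y_q$ such that*
$$
d\mathrm{Vol}_{Y_q}=\prod_{i=1}^n\frac{x_i\,\Theta_q'(0)}{\Theta_q(x_i)}\;d\mathrm{Vol}_0 .
$$
*Its partition function is*
$$
\Theta_q'(0)^n\;\chi\Big(X,\ \bigotimes_{\nu\ne0}\operatorname{Sym}_{q^\nu}T^\vee X\otimes\bigotimes_{\nu}S_{q^{\nu+1}}TX\Big),
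$$
*where $S_t=\operatorname{Sym}_t$ for odd $d$ and $S_t=\Lambda_{-t}$ for even $d$. A compact Kähler target admits a quantization on $Y_q$ if and only if $\operatorname{ch}_{d+1}(TX)=0$.*

The same argument shows that an Inoue surface gives Hirzebruch's $\chi_y$-genus.

**0.4.** In dimension one, Gorbounov, Gwilliam and Williams [GGW16] identified the observables of Costello's theory with chiral differential operators. Gui [Gui23] treated linear targets on curves of any genus.

The closest work in higher dimension is that of Williams [Wil18a, Wil18b], who quantized the theory on $\mathbb C^d$ and found the obstruction $\operatorname{ch}_{d+1}$ there. The Riemann–Roch form of the obstruction on other manifolds is the expected one, and is used in [GW18, Wil24]. Wang and Yan [WY25, WY26] have developed the renormalization of holomorphic theories on closed Kähler manifolds. The point of Theorem A is a proof, in the complex of local functionals, that needs no Kähler metric.

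Characters of free holomorphic theories on Hopf manifolds are studied in [Wil18a, GW18, SW20], and the elliptic gamma function is familiar in physics as a one-loop determinant [ACM14]. I know of no earlier computation of the volume form for a curved target when $d>1$.

Several techniques are borrowed. Section 3 is a form of Getzler's rescaling [BGV92]; compare [WY25]. Section 4 uses simplicial Chern–Weil theory [Dup76], in the spirit of Toledo and Tong [TT76]. Section 5 follows the theory of holomorphic torsion [RS73, Qui85, BGS88]. Section 6 combines the rescaling of [BV89] with the method that Ruelle and Fried [Rue76, Fri86] used to bound the order of dynamical zeta functions.

For sources not of genus one, such as curves of higher genus, we obtain the obstruction and a Feynman expansion of the effective action, but no closed formula. We do not treat non-constant maps.

**0.5.** Part I proves Theorem A. Sections 1 and 2 express the obstruction as a heat coefficient. Section 3 computes it for families of Kähler metrics, and Section 4 glues the local answers.

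Part II proves Theorems B and C. Section 5 constructs a meromorphic function $\Theta$ with divisor $m$. Section 6, the main analytic step, shows that $\Theta$ has order at most $d+1$; trace-class estimates alone would give $2d$. Section 7 identifies the volume form, and Section 8 treats the examples.

# Part I: Quantization on a compact complex manifold

## 1. Holomorphic Chern–Simons theory with source $Y$

**1.1.** Let $(X,\mathfrak g)$ be an $L_\infty$ space [Cos11b, §2], and put $V=\mathfrak g[1]$. Everything is linear over the graded algebra of forms on $X$, and we write formulas in a local frame for $\mathfrak g$. Commutators are graded. We write $\operatorname{str}$ for the supertrace on $V$, and $\operatorname{STr}$ for the supertrace of an operator on forms.

The fields are $\alpha\in\mathcal E=\Omega^{0,*}(Y)\otimes V$ and $\beta\in\Omega^{d,*}(Y)\otimes V^\vee[d-1]$. The action is $\int_Y\langle\beta,Q\alpha+\ell(\alpha)\rangle$, where
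$$
Q=\bar\partial+l_1,\qquad \ell(\alpha)=l_0+\sum_{k\ge2}\tfrac1{k!}\,l_k(\alpha,\dots,\alpha).
$$
Let $\delta$ be the Chevalley–Eilenberg differential on formal power series on $\mathcal E$. It extends $d_X$, and $\delta\alpha=-Q\alpha-\ell(\alpha)$. Let $\mathsf d$ be the de Rham differential of $\mathcal E$. It has degree one and anticommutes with $\delta$.

The derivative $a=\ell'(\alpha)$ is a function on $\mathcal E$ with values in $\Omega^{0,*}(Y)\otimes\operatorname{End}V$, of total degree one. Differentiating $\delta^2\alpha=0$ shows that the operator $\mathbb D=\delta+Q+a$ satisfies
$$
\mathbb D^2=0,\qquad[\mathbb D,\mathsf da]=0 .\tag{1.1}
$$

**1.2.** Let $\Omega^p_{loc}$ consist of the $p$-forms on $\mathcal E$ whose Taylor coefficients are integrals over $Y$ of polydifferential expressions. For $p=0$ we work modulo constants. Let $F^1\Omega_{loc}=\prod_{p\ge1}\Omega_{loc}^p$, with differential $\delta+\mathsf d$.

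Filter these spaces by the polynomial degree plus twice the form degree on $X$. This filtration is complete. On the associated graded, only $\bar\partial$ and the reduction of $l_1$ survive in $\delta$, and $\mathsf d$ is exact by contraction with the Euler field. Hence
$$
\mathsf d:\Omega^0_{loc}[-1]\longrightarrow F^1\Omega_{loc}\tag{1.2}
$$
is a quasi-isomorphism.

**1.3.** Fix a Hermitian metric on $Y$, and put
$$
G=\bar\partial^*,\qquad\Box=[\bar\partial,G],\qquad K_L=e^{-L\Box},\qquad P_L=\int_0^LGK_t\,dt.
$$
A $\mathbb C^\times$-invariant effective action has the form $I^{(0)}[L]+\hbar I^{(1)}[L]$, where $I^{(1)}[L]$ depends only on $\alpha$ [Cos11b, §12]. Summing over trees gives
$$
I^{(0)}[L]=\int_Y\langle\beta,\ell(\psi_L^{-1}\alpha)\rangle,\qquad\psi_L(\alpha)=\alpha+P_L\ell(\alpha).
$$
The map $\psi_L$ carries $\delta$ to the classical differential at scale $L$. When $l_0\neq0$, that differential includes the linear correction of [LL16]; this has constant divergence and vanishes on harmonic fields.

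Put $W_L=I^{(1)}[L]\circ\psi_L$. The derivative of $\ell\circ\psi_L^{-1}$ at $\psi_L(\alpha)$ is $a(1+P_La)^{-1}$. So the renormalization group equation, which is a sum over wheels, and the quantum master equation read
$$
W_L-W_{L'}=-\operatorname{STr}\log\big((1+P_La)(1+P_{L'}a)^{-1}\big),\qquad
\delta W_L=\operatorname{STr}\big(K_La(1+P_La)^{-1}\big).
$$
Both are taken modulo constants. A quantization is a family $W_L$ of degree zero that satisfies these equations and has an asymptotic expansion in local functionals as $L\to0$.

Set $P^a_L=(1+P_La)^{-1}P_L$ and $K_L^a=(1+P_La)^{-1}K_L(1+aP_L)^{-1}$. Applying $\mathsf d$, the two equations become
$$
\mathsf dW_L-\mathsf dW_{L'}=\operatorname{STr}\big(\mathsf da\,(P_L^a-P_{L'}^a)\big),\qquad
\delta\,\mathsf dW_L=-\operatorname{STr}(\mathsf da\,K_L^a).\tag{1.3}
$$
We will also use the perturbation identity
$$
[\mathbb D,P_L^a]=1-K_L^a .\tag{1.4}
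$$
To check it, put $S=1+P_La$ and $c=(\delta+Q)^2$. Then $[\mathbb D,S]=aS-K_La+P_Lc$ and $[\mathbb D,P_L]=1-K_L+aP_L+P_La$. The matrix $c$ is constant on $Y$, so it commutes with $P_L$, and it drops out because $P_L^2=0$.

## 2. Renormalization

We use the following standard facts about a generalized Laplacian $H$ on $Y$ [BGV92, Ch. 2; Gil95, Ch. 1]. For differential operators $A_i$, the function
$$
\operatorname{STr}(A_1e^{-ts_1H}\cdots A_ke^{-ts_kH})
$$
has an asymptotic expansion in powers of $t$, uniformly for $s$ in the simplex. Its coefficients are integrals of universal polynomials in the jets of the operators. At a point, they are computed by Taylor expanding $H$ about its principal part there and applying Duhamel's formula.

Give the coefficient of an order $j$ term of $H$ the *weight* $2-j$, and let each derivative add one. If the $A_i$ have order zero, and are given weight zero, the coefficient of $t^{j/2-d}$ has weight $j$. We write $\operatorname{FP}$ for the constant term of an expansion in powers and logarithms.

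Now let $H=[\mathbb D,G]=\Box+[a,G]$. It commutes with $\mathbb D$ and $G$. Since $G^2=0$, Duhamel's formula gives
$$
R_\epsilon:=\int_0^\epsilon Ge^{-tH}dt=\sum_{k\ge1}(-1)^{k-1}\int_{t_1+\dots+t_k\le\epsilon}GK_{t_1}\,a\,GK_{t_2}\cdots a\,GK_{t_k}.
$$
The operator $P_L^a$ is the same sum, integrated over $[0,L]^k$. So $P_L^a-R_\epsilon$ is smoothing. For $\epsilon\le L\le\infty$ define
$$
W_{\epsilon,L}=\sum_{k\ge1}\frac{(-1)^k}{k}\int_{\substack{t\in[0,L]^k\\ \sum t_i\ge\epsilon}}\operatorname{STr}(GK_{t_1}a\cdots GK_{t_k}a),
\qquad W^{naive}_L=\operatorname*{FP}_{\epsilon\to0}W_{\epsilon,L}.\tag{2.1}
$$

**Proposition 2.1.** *Let $O=\operatorname*{FP}_{t\to0}\operatorname{STr}(\mathsf da\,e^{-tH})\in\Omega^1_{loc}$. The quantizations are exactly the families $W_L^{naive}-J$, where $J$ is a local functional of degree zero with $\delta\,\mathsf dJ=O$.*

*Proof.* The region of integration in (2.1) is cyclically symmetric, so
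$$
\mathsf dW_{\epsilon,L}=\operatorname{STr}\big(\mathsf da\,(P_L^a-R_\epsilon)\big).\tag{2.2}
$$
Thus $W_L^{naive}$ satisfies the first equation in (1.3). All the $t_i$ in (2.1) are at most $L$, so the heat expansion gives a local expansion of $W_L^{naive}$ as $L\to0$.

Any other family with these two properties differs from $W_L^{naive}$ by a functional $J$ independent of $L$. Each Taylor coefficient of $J$ is a limit of elements of a finite-dimensional space of local functionals, so $J$ is local.

Finally, $[\mathbb D,R_\epsilon]=1-e^{-\epsilon H}$. Together with (1.1), (1.4) and (2.2), this gives
$$
\delta\,\mathsf dW_{\epsilon,L}=\operatorname{STr}\big(\mathsf da\,(e^{-\epsilon H}-K_L^a)\big).
$$
Take finite parts and compare with (1.3). ∎

## 3. The obstruction for Kähler metrics

**3.1.** The form $O$ depends on $\mathfrak g$ only through $a$. To use this, let $V$ be any finite-dimensional graded vector space. Regard $a$ as the coordinate on matrix-valued Dolbeault forms of total degree one on an open set $U\subset Y$, with $\delta a=-\bar\partial a-a^2$.

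A *universal $p$-form* on $U$ is a finite sum of expressions
$$
\int_U\operatorname{str}\Phi(u_1,\dots,u_k),
$$
which is unchanged when a constant matrix is added to $a$. Here $\Phi$ is a density-valued polydifferential operator on $\Omega^{0,*}$, and matrices are multiplied in the order written. Of the $u_i$, exactly $p$ equal $\mathsf da$ and the rest equal $a$. We call $k$ the *arity*. Two sums are identified if they agree for every $V$.

Universal forms are preserved by $\mathsf d$. They are preserved by $\delta$ because the commutator of $\delta$ with a constant translation is an infinitesimal conjugation. Let $\mathcal U$ be the complex of sheaves of universal forms with $p\ge1$, with differential $\delta+\mathsf d$. These sheaves are fine: a function $\rho$ acts on $p$-forms by $1/p$ times the derivation $\mathsf da\mapsto\rho\,\mathsf da$.

In the notation of §1, $l_1+a$ satisfies the equation just written for $\delta a$. A universal form takes the same value on $l_1+a$ as on $a$. So evaluation is a cochain map $\mathcal U(Y)\to F^1\Omega_{loc}$.

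**3.2.** Let $g_\sigma$ be a family of Hermitian metrics on $U$, with $\sigma$ in a simplex $\Delta$. Put
$$
\mathfrak d=\bar\partial+d_\Delta,\qquad\mathbb D=\delta+\mathfrak d+a,\qquad H=[\mathbb D,G_\sigma].
$$
Define $O(g_\sigma)$ by integrating over $U$ the constant term of the pointwise supertrace of $\mathsf da\,e^{-tH}$.

The Chern connections, together with $d_\Delta$, define a connection on $T^{1,0}U$ over $U\times\Delta$. Its curvature $R$ has holomorphic degree one. Put
$$
T(g_\sigma)=\Big(\frac{i}{2\pi}\Big)^d\int_U\operatorname{Td}(R)\operatorname{str}(\mathsf da\;e^{\partial a}),\qquad\operatorname{Td}(R)=\det\frac{R}{1-e^{-R}}.
$$
Both $O(g_\sigma)$ and $T(g_\sigma)$ are universal one-forms with coefficients in $\Omega^*(\Delta)$. Indeed, apart from the factor $\mathsf da$, they involve $a$ only through $[a,G]$ or $\partial a$.

**Lemma 3.1.** *Both forms are closed under $\delta+d_\Delta$ and under $\mathsf d$.*

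*Proof.* The statement is local. Cutting off, we may assume that the metrics are defined on all of $Y$. Then $(\delta+d_\Delta)\operatorname{STr}(\mathsf da\,e^{-tH})$ is the supertrace of $[\mathbb D,\mathsf da\,e^{-tH}]=0$. Also $G$ commutes with $H$, so
$$
\mathsf d\operatorname{STr}(\mathsf da\,e^{-tH})=-\int_0^t\operatorname{STr}\big(\mathsf da\,e^{-sH}[\mathsf da,G]\,e^{-(t-s)H}\big)\,ds=0.
$$
The two terms of the commutator cancel under $s\mapsto t-s$.

The form $\operatorname{Td}(R)$ is closed under $\partial$ and under $\mathfrak d$. The form $\operatorname{str}e^{(\mathsf d+\partial)a}$ is closed under $\mathsf d+\partial$ and under $\delta+\bar\partial$. Up to a constant, $T$ is the one-form component of the integral of their product. Stokes' theorem gives the claim for $T$. ∎

**Proposition 3.2.** *If every $g_\sigma$ is Kähler, then $O(g_\sigma)=T(g_\sigma)$.*

*Proof.* Fix a point of $U$ and $\sigma_0\in\Delta$. Choose Bochner coordinates $w$ for $g_{\sigma_0}$ at the point. To as high an order as we need, every non-constant monomial of $g^{\bar ji}$ then involves both $w$ and $\bar w$.

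Let $\iota_{\bar j}$ be contraction with $\partial/\partial\bar w^j$. The Kähler identities give $G=-g^{\bar ji}\iota_{\bar j}\partial_i$. Therefore
$$
-H=g^{\bar ji}\partial_{\bar j}\partial_i+(\mathfrak dg^{\bar ji})\,\iota_{\bar j}\partial_i+g^{\bar ji}\iota_{\bar j}\circ(\partial_ia)+g^{\bar ji}[\iota_{\bar j},a]\,\partial_i .\tag{3.1}
$$
Expand about $\sum\partial_j\partial_{\bar j}$. To a perturbing monomial $c\,w^\kappa\bar w^{\kappa'}\partial^\gamma\bar\partial^{\gamma'}$, attach the integers
$$
p=1+|\kappa|-|\gamma|,\qquad q=1+|\kappa'|-|\gamma'|.
$$
Let $\nu$ be the number of operators $\iota_{\bar j}$ in $c$. Here $[\iota_{\bar j},a]$ is multiplication by a form, and has $\nu=0$.

Evaluate a term of Duhamel's series at the origin. By rotation invariance it vanishes unless $\sum p=\sum q$. By scaling it is then a multiple of $t^{\sum q-d}$.

Filter the endomorphisms of the exterior algebra by $\nu$. The associated graded is the exterior algebra on the $d\bar w^j$ and the symbols $\theta^j$ of the $\iota_{\bar j}$. The supertrace vanishes below filtration degree $d$. In degree $d$ it extracts the coefficient of $\prod_j\theta^jd\bar w^j$. So only terms with $\sum\nu\ge d$ contribute.

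For the first three summands of (3.1) we have $q-\nu=|\kappa'|$. For the fourth, $q-\nu=|\kappa'|+1$. Hence the constant term uses only the first three summands, restricted to $\bar w=0$, and can be computed in the associated graded. By the choice of coordinates, the first summand now contributes no perturbation. We are left with
$$
\sum\partial_j\partial_{\bar j}+(\mathfrak dg^{\bar ji})(w,0)\,\theta^j\partial_i+\theta^j(\partial_ja)(w,0).
$$
The constant part $A^i\partial_i$ of the middle term has central, nilpotent coefficients. Conjugation by $\exp(\sum A^i\bar w^i)$ removes it, and changes neither the other terms nor the kernel at the origin. Every remaining monomial has $p\ge1=q$. Since $\sum p=\sum q$, only those with $p=1$ contribute.

Identify $\theta^j$ with $dw^j$. The Christoffel symbols are symmetric for every $\sigma$, so $R^i_k=dw^j\,\mathfrak d\partial_kg^{\bar ji}$ at the origin. Our operator has become
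$$
\sum\partial_j\partial_{\bar j}-R^i_k\,w^k\partial_i+\partial a,
$$
with $R$ and $\partial a$ constant. Direct differentiation shows that its heat kernel with source at $0$ is
$$
\pi^{-d}\det\Big(\frac{R}{1-e^{-tR}}\Big)\exp\Big(-\bar w\cdot\frac{R}{e^{tR}-1}\,w+t\,\partial a\Big).
$$
Set $w=0$, multiply by $\mathsf da$, and take the coefficient of $\prod dw^jd\bar w^j$. Lebesgue measure is $(i/2)^d\prod dw^jd\bar w^j$, so the result is the integrand of $T$. ∎

## 4. The obstruction in general

**4.1.** Return to a fixed Hermitian metric $g$ on $Y$, and write $T=T(g)$.

**Proposition 4.1.** *There is $J^u\in\mathcal U(Y)$ with $(\delta+\mathsf d)J^u=O-T$. When $V=\mathbb C$ and $a$ is restricted to $\Omega^{0,\ge1}$, its one-form component $J^u_1$ has arity at most $d$. If $g$ is Kähler we can take $J^u=0$.*

*Proof.* The last assertion is Proposition 3.2. In general, cover $Y$ by finitely many coordinate balls $U_i$, with flat metrics $g_i$. On $U_{i_0}\cap\dots\cap U_{i_p}$, take the convex combinations of $g,g_{i_0},\dots,g_{i_p}$. Let $c_{i_0\dots i_p}$ be the integral of $O(g_\sigma)-T(g_\sigma)$ over this $(p+1)$-simplex.

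On the face opposite $g$ all the metrics are Kähler, so the integrand vanishes there. By Stokes' theorem and Lemma 3.1, the Čech cochain $c$, with the usual signs, has total differential $O-T$. Since $\mathcal U$ is fine, a partition of unity turns $c$ into a global primitive $J^u$.

The component $J^u_1$ is obtained from $c$ by applying $\delta$ and the partition of unity finitely many times. For $V=\mathbb C$, these operations preserve arity and commute with restriction to $\Omega^{0,\ge1}$. So it suffices to bound the arity of $T(g_\sigma)$ and $O(g_\sigma)$ there. For $T$ the bound follows from the antiholomorphic form degree.

The integrand of $O$ has weight $2d$. In it, $a$ and $d_\Delta$ have weight one, and the factor $\mathsf da$ has weight zero. The operator $G$ commutes with antiholomorphic functions. Conjugating by the exponential of an antiholomorphic linear function therefore adds an arbitrary constant form to $a^{0,1}$, without changing the integrand. So $a^{0,1}$ occurs only differentiated.

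Consider a monomial with $n_1$ factors $a^{0,1}$, with $n_2$ factors $a^{0,\ge2}$, and of degree $p$ on $\Delta$. The operators $[a^{0,j},G]$ and $[d_\Delta,G]$ have Dolbeault degrees $j-1$ and $-1$, and $\mathsf da$ has positive Dolbeault degree. A non-zero supertrace thus requires $p\ge n_2+1$. Hence
$$
2d\ge2n_1+n_2+p\ge2(n_1+n_2)+1,
$$
and the arity $n_1+n_2+1$ is at most $d$. ∎

**4.2.** Let $x$ be the coordinate on $B\mathfrak g$. The Atiyah class is $\mathrm{At}=\mathsf d\ell'(x)$, as in [Cos11b, §6], and $\operatorname{ch}_k=\operatorname{str}(\mathrm{At}^k)/k!$. The Todd forms $\operatorname{Td}_j(Y)$ are the components of $\operatorname{Td}(R)$.

Consider forms on $Y\times B\mathfrak g$ whose holomorphic degree on $Y$ and form degree on $B\mathfrak g$ add up to at least $d+1$. Pull back such a form by $x\mapsto\alpha$, $\mathsf dx\mapsto(\mathsf d+\partial)\alpha$, and apply $(i/2\pi)^d\int_Y$. This is a cochain map to $F^1\Omega_{loc}$, the *transgression* $\operatorname{tg}$. The Atiyah class pulls back to $(\mathsf d+\partial)a$, so
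$$
\operatorname{tg}\operatorname{An}(Y,X)=T.
$$

*Proof of Theorem A.* The form $O$ is $\mathsf d$-closed, so it lies in the image of (1.2). By Proposition 2.1 and (1.2), a quantization exists if and only if $O$ is exact in $F^1\Omega_{loc}$. By Proposition 4.1, $O$ is cohomologous to $T$. This proves (1).

If $\omega$ trivializes $\operatorname{An}(Y,X)$, then $J^u+\operatorname{tg}\omega$ is a primitive of $O$. By (1.2) there is a local functional $J$, unique up to an exact term, such that
$$
\delta\,\mathsf dJ=O,\qquad\mathsf dJ\equiv J^u+\operatorname{tg}\omega\quad\text{modulo exact elements}.\tag{4.1}
$$
This proves (2).

For (3) we use the invariant-theoretic argument of [Cos11b, §15] and [Wil18a]. If a quantization exists, then $T$ is $\delta$-exact in $\Omega^1_{loc}$. Integrating by parts, every local one-form is uniquely $\int_Y\langle\mathsf d\alpha,e(\alpha)\rangle$, with $e(\alpha)\in\Omega^{d,*}(Y)\otimes V^\vee$.

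Choose coordinates at a point, restrict $\alpha$ to holomorphic functions, and evaluate the $(d,0)$-component of $e(\alpha)$ at the point. This is a cochain map to $C^*(\mathfrak g[[w]],V^\vee)\,dw^1\cdots dw^d$. Project onto the $GL_d$-invariants. An invariant contains each derivative $\partial_1,\dots,\partial_d$ once and is alternating in them, so no two of them fall on the same $\alpha$. The invariants therefore form the complex $\Omega^d(B\mathfrak g)\otimes\Omega^1(B\mathfrak g)$, which maps to $\Omega^{d+1}(B\mathfrak g)$.

The terms of $T$ containing $\operatorname{Td}_j$ with $j>0$ have positive antiholomorphic degree, and map to zero. The remaining term maps to a non-zero multiple of $\operatorname{ch}_{d+1}$, which is therefore exact. ∎

# Part II: The Witten class of a source

## 5. The determinant of $D_z$

In this section and the next, $Y$ is arbitrary. We assume only that $\eta$ is a $\bar\partial$-closed $(0,1)$-form such that $D_z$ is acyclic for at least one $z$. Let $Z$ be the set of $z$ for which it is not.

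**5.1.** For $z\notin Z$ choose a contracting homotopy $h$, so that $[D_z,h]=1$. Let $S$ be a smoothing operator of degree $-1$. The supertrace of $[D_z,\eta hS]$ vanishes, so
$$
\operatorname{STr}(\eta h[D_z,S])=\operatorname{STr}(\eta S).\tag{5.1}
$$
Let $G'$ differ from $G$ by an operator of order zero and degree $-1$, and put $H'=[D_z,G']$. Define
$$
\varphi(z;G')=\operatorname*{FP}_{t\to0}\operatorname{STr}(\eta he^{-tH'}),\qquad\varphi(z)=\varphi(z;G).
$$
By (5.1) this supertrace is independent of $h$, and its $t$-derivative is $-\operatorname{STr}(\eta G'e^{-tH'})$. So the finite part exists.

**Lemma 5.1.** *The set $Z$ is discrete, and $\varphi=-\Theta'/\Theta$ for a meromorphic function $\Theta$ on $\mathbb C$ with divisor $m$.*

*Proof.* For $z$ near $\lambda$, let $\Pi$ be the Riesz projection of $[D_z,D_\lambda^*]$ for the eigenvalues near zero. It is holomorphic in $z$, has finite rank, and commutes with $D_z$. Its kernel is contracted holomorphically by $D_\lambda^*[D_z,D_\lambda^*]^{-1}$. Its image is a holomorphic family of finite-dimensional complexes, with differential $d_z$. So $Z$ is an analytic subset of $\mathbb C$, and hence discrete.

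Let $k$ be a meromorphic contracting homotopy for $d_z$, and put $H=[D_z,G]$. The difference $\varphi(z)-\operatorname{STr}(\eta he^{-H})$ is entire. So $\varphi$ has the same polar part at $\lambda$ as $\operatorname{STr}(\eta k\Pi e^{-H})$.

Now $1-e^{-H}$ is the commutator of $D_z$ with a holomorphic family, and $[D_z,k\Pi]=\Pi$. As in (5.1), we may therefore drop $e^{-H}$. In a holomorphic frame, $\Pi\eta\Pi$ differs from $\partial_zd_z$ by the commutator of $d_z$ with a holomorphic matrix. So the polar part is that of $\operatorname{STr}(\partial_zd_z\cdot k)$.

By the Smith normal form, $d_z$ is a direct sum of complexes $(z-\lambda)^j:\mathbb C\to\mathbb C$, each in degrees $q-1,q$ for some $q$. Such a summand contributes $(-1)^qj/(z-\lambda)$ to the polar part, and $(-1)^{q+1}j$ to $m(\lambda)$. Thus $\varphi$ has simple poles with residues $-m(\lambda)$. ∎

**5.2.** Let $\Box_z=[D_z,D_z^*]$, and let $N$ be the form degree. For $z\notin Z$, the logarithm of the Ray–Singer torsion is, in our normalization,
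$$
\mathcal L(z)=\operatorname*{FP}_{\epsilon\to0}\int_\epsilon^\infty\operatorname{STr}(Ne^{-t\Box_z})\frac{dt}t .
$$

**Lemma 5.2.** *We have $\log|\Theta(z)|^2=\mathcal L(z)+O(1+|z|^{d+1})$.*

*Proof.* Put $G_\zeta=G+\zeta\eta^*$, so that $D_z^*=G_{\bar z}$. This operator commutes with $\Box_z$, and $[N,G_{\bar z}]=-G_{\bar z}$. Hence
$$
\partial_z\operatorname{STr}(Ne^{-t\Box_z})=-t\operatorname{STr}(\eta\,G_{\bar z}\,e^{-t\Box_z}).
$$
Integrating, and taking $h=G_{\bar z}\Box_z^{-1}$, gives $\partial_z\mathcal L=-\varphi(z;G_{\bar z})$.

Put $H'=[D_z,G_\zeta]$. By Duhamel's formula and (5.1),
$$
\partial_\zeta\varphi(z;G_\zeta)=-\operatorname*{FP}_{t\to0}\int_0^t\operatorname{STr}\big(\eta\,e^{-sH'}\eta^*e^{-(t-s)H'}\big)\,ds .
$$
This is the integral of a local polynomial of weight $2d-2$. Its integrand is unchanged when $D_z$ and $G_\zeta$ are conjugated by $e^v$, for a function $v$. At a given point, a suitable $v$, linear in $w,\bar w$ and in $z,\zeta$, cancels the values of both $z\eta$ and $\zeta\eta^*$. So each factor $z$ or $\zeta$ carries weight at least two, and $\partial_\zeta\varphi(z;G_\zeta)$ is a polynomial of degree at most $d-1$.

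It follows that
$$
\partial_z\big(\mathcal L-\log|\Theta|^2\big)=\varphi(z;G_0)-\varphi(z;G_{\bar z})
$$
is a polynomial in $z,\bar z$ of degree at most $d$. The function being differentiated is real and $\mathbb C\setminus Z$ is connected, so the lemma follows. ∎

## 6. The order of the determinant

**Theorem 6.1.** *The function $\Theta$ is a quotient of two entire functions bounded by $C\exp(C|z|^{d+1})$.*

Throughout this section $r=2+|z|$, and constants are independent of $z$. For $z\notin Z$ put
$$
\Sigma(z)=\sum_{\mu<1}\log(1/\mu),
$$
where $\mu$ runs over the eigenvalues of $\Box_z$, with multiplicity. We first show that only these small eigenvalues can make $\Theta$ large. We then control them by a Fredholm determinant built from a Čech complex.

**Lemma 6.2.** *The operator $\Box_z$ has $O(r^d)$ eigenvalues below $1$, and $|\mathcal L(z)|\le Cr^d\log r+d\,\Sigma(z)$.*

*Proof.* The operator $D_z$ is the Dolbeault operator of a Hermitian line bundle whose curvature is linear in $z$ and $\bar z$. By the Lichnerowicz formula for Hermitian manifolds [MM07, §1.4], $\Box_z$ is the Laplacian of a unitary connection plus a potential. The curvature of this connection and the potential are $O(r)$ in every $C^k$ norm.

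Multiply the metric by $r$. The operators $\Box_z/r$ then have uniformly bounded geometry, on manifolds of volume $O(r^d)$. Their heat expansions on the diagonal are therefore uniform. For $t\le1$ we get
$$
\operatorname{STr}(Ne^{-t\Box_z/r})=\sum_{j=0}^dc_jt^{j-d}+O(tr^d),\qquad c_j=O(r^d),
$$
and also $\operatorname{Tr}e^{-\Box_z/r}=O(r^d)$. The last estimate bounds the number of eigenvalues below $1$. The first shows that the interval $t\le1/r$ contributes $O(r^d\log r)$ to $\mathcal L$.

For the remaining interval, sum over the eigenvalues the inequality
$$
\int_{1/r}^\infty e^{-t\mu}\frac{dt}{t}\le e^{-\mu/r}\log(1+r/\mu)\le e^{-\mu/r}\log(2r)+\log^+(1/\mu).\qquad∎
$$

**Lemma 6.3.** *There are entire families $P(z)$ and $K(z)$ of bounded operators on $L^2$ forms, of degrees $-1$ and $0$, with the following properties.*

1. *$P(z)$ preserves the domain of $\bar\partial$, and $[D_z,P(z)]=1-K(z)$ there.*
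2. *$\|P(z)\|\le e^{Cr}$, and the singular values of $K(z)$ satisfy $s_j\le\exp(Cr-cj^{1/d})$ with $c>0$.*
3. *$1-K(z_0)$ is invertible for some $z_0$.*

*Proof.* Cover $Y$ by finitely many coordinate balls $U_i$, each relatively compact in a larger one. Each intersection $U_I$ is a bounded pseudoconvex open set in a chart. On it $\eta=\bar\partial f_I$, with $f_I$ smooth up to the boundary.

By Hörmander's theorem [Hör65], the $L^2$ Dolbeault complex of such a set, with maximal domains, is exact in positive degrees. So it has a bounded homotopy $k_I$ with $[\bar\partial,k_I]=1-\Pi_I$. Here $\Pi_I$ is the Bergman projection in degree zero, and is zero in higher degrees.

Conjugate by $e^{zf_I}$ and sum over $I$. We obtain entire families $k$ and $\Pi$ on the $L^2$ Čech–Dolbeault complex. They have norm at most $e^{Cr}$, and $[D_z,k]=1-\Pi$. With $\check\delta$ the Čech differential, put
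$$
M=1-[D_z+\check\delta,k]=\Pi-[\check\delta,k].
$$
This is a bounded cochain map. It lowers positive Dolbeault degrees, and it equals $\Pi$ in Dolbeault degree zero. So $M^{d+1}$ takes values in the image of $\Pi$.

Let $\operatorname{res}$ be the restriction of global forms to the $U_i$. For a partition of unity $\rho_i$, the collating map
$$
\operatorname{col}(c)=\sum\pm\rho_{i_0}\,\bar\partial\rho_{i_1}\cdots\bar\partial\rho_{i_p}\,c_{i_0\dots i_p}
$$
is a cochain map for every $z$, and $\operatorname{col}\circ\operatorname{res}=1$. The operators
$$
P(z)=\operatorname{col}\circ k\,(1+M+\dots+M^d)\circ\operatorname{res},\qquad K(z)=\operatorname{col}\circ M^{d+1}\circ\operatorname{res}
$$
satisfy (1) and the norm bound in (2).

Up to operators of norm at most $e^{Cr}$, the operator $K(z)$ factors through restriction from the Bergman spaces of the $U_I$ to $L^2$ of fixed compact subsets. Cover these subsets by small balls, and truncate Taylor series at degree $J$. This approximates the restriction by operators of rank $O(J^d)$, with error $O(e^{-cJ})$. This proves (2).

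For (3), take $z_0\notin Z$ and let $h$ be the Hodge homotopy of $D_{z_0}$. Let $\pi$ be a finite-rank spectral projection of $\Box_{z_0}$, large enough that $\|K(z_0)(1-\pi)\|<1$. Add the fixed finite-rank operator $F=(h-P(z_0))\pi$ to $P(z)$, and subtract $[D_z,F]$ from $K(z)$. This preserves (1) and (2), and replaces $K(z_0)$ by $K(z_0)(1-\pi)$. ∎

**Lemma 6.4.** *The entire function $u(z)=\det(1-K(z))$ is not identically zero. For $z\notin Z$,*
$$
\log|u(z)|\le Cr^{d+1}-\tfrac14\Sigma(z).
$$

*Proof.* The first assertion is Lemma 6.3(3). We use Weyl's inequality $|\det(1+A)|\le\prod(1+s_j(A))$, together with the estimate
$$
\sum_j\log\big(1+e^{Cr-cj^{1/d}}\big)=O(r^{d+1}).\tag{6.1}
$$
The operator $K=K(z)$ preserves the closed subspace $\ker D_z$. So $u$ is the product of the determinant on $\ker D_z$ and the determinant of the compression $A=1-\bar K$ to its orthogonal complement. By (6.1), the first factor is at most $\exp(Cr^{d+1})$.

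Let $\phi_1,\dots,\phi_n$ be orthonormal eigenforms spanning the part of the complement with eigenvalues $\mu_j<1$. Let $\pi$ be the projection onto their span. We have $n=O(r^d)$. The non-zero spectra on $\ker D_z$ and on its complement agree, so $\prod\sqrt{\mu_j}=e^{-\Sigma(z)/4}$.

Let $S$ multiply each $\phi_j$ by $\sqrt{\mu_j}$, and be the identity on the image of $1-\pi$. On the span of the $\phi_j$, the operator $D_zS^{-1}$ is an isometry. There $A$ is the compression of $P(z)D_z$, because $D_zP(z)$ takes values in $\ker D_z$. Hence $\|AS^{-1}\pi\|\le e^{Cr}$. Now
$$
AS^{-1}=1-\bar K(1-\pi)+(AS^{-1}-1)\pi ,
$$
and the last term has rank at most $n$. So the first $n$ singular values of $AS^{-1}-1$ are at most $e^{Cr}$, and the $(n+j)$-th is at most $s_j(K)$. By (6.1),
$$
|\det A|=e^{-\Sigma(z)/4}\,|\det(AS^{-1})|\le\exp\big(Crn+Cr^{d+1}-\tfrac14\Sigma(z)\big).\qquad∎
$$

*Proof of Theorem 6.1.* Lemmas 5.2 and 6.2 give $\log|\Theta|\le Cr^{d+1}+\frac d2\Sigma(z)$. By Lemma 6.4, both $u^{2d}$ and $u^{2d}\Theta$ are bounded by $\exp(Cr^{d+1})$ off $Z$. In particular the second is entire. ∎

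Hadamard's factorization theorem now gives the following.

**Corollary 6.5.** *For $k\ge d+2$, the sum $\sum_{\lambda\ne0}m(\lambda)\lambda^{-k}$ converges absolutely. It equals $k$ times the coefficient of $z^k$ in $\log\big(z^{m(0)}/\Theta(z)\big)$.*

## 7. The volume form

From now on $Y$ has genus one. The function $m$ depends only on the class of $\eta$, so we may take $\eta$ harmonic.

**7.1.** The harmonic forms $\mathcal H=\mathbb C\oplus\mathbb C\eta$ are a subalgebra of $\Omega^{0,*}(Y)$. The inclusion $(\mathcal H,z\eta)\to(\Omega^{0,*}(Y),D_z)$ is a quasi-isomorphism for small $z$. So Sections 5 and 6 apply, and $m(0)=1$. Normalize $\Theta$ by $\Theta'(0)=1$.

Write harmonic fields as $\alpha=x+\eta y$. They form $T[-1]B\mathfrak g$, and the degree in $y$ is the form degree on $B\mathfrak g$. The map $\ell$ preserves harmonic fields and $P_\infty$ kills them, so $\psi_\infty$ is the identity on them.

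We can therefore restrict the observables at scale $\infty$ to harmonic fields, as in [Cos11b, §17]. The tree-level term becomes the Chevalley–Eilenberg differential, and the BV operator becomes the divergence operator of $d\mathrm{Vol}_0$. Thus
$$
d\mathrm{Vol}_Y=\exp\big(W_\infty^{naive}|_{\mathcal H}-J|_{\mathcal H}\big)\,d\mathrm{Vol}_0 .\tag{7.1}
$$
On harmonic fields $a=\ell'(x)+\eta A$, where $A$ is the Atiyah class with $\mathsf dx$ replaced by $y$. In particular $\operatorname{str}A^k=k!\operatorname{ch}_k$.

**Proposition 7.1.** *We have $W_\infty^{naive}|_{\mathcal H}=\operatorname{str}f(A)$, where $f(z)=\log\big(z/\Theta(z)\big)$.*

*Proof.* The matrix $\ell'(x)$ is constant on $Y$. It drops out of (2.1), because $G^2=0$ when $k\ge2$ and for degree reasons when $k=1$. So the restriction is $\operatorname{str}f(A)$, where $f(z)$ is the value of (2.1) for $V=\mathbb C$, $a=z\eta$ and $L=\infty$. By (2.2),
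$$
f'(z)=\operatorname*{FP}_{\epsilon\to0}\operatorname{STr}\big(\eta\,(P^a_\infty-R_\epsilon)\big).
$$
Here $K^a_\infty=K_\infty(1+z\eta P_\infty)^{-1}$ is a cochain map onto $\mathcal H$, and is the identity on $\mathcal H$. Let $\iota$ act on $\mathcal H$ by $\iota\eta=1$ and $\iota1=0$. By (1.4),
$$
h=P^a_\infty+z^{-1}\iota K_\infty^a
$$
is a contracting homotopy over $\mathbb C((z))$. We can use it to compute the Laurent series of $\varphi$ at zero.

The operator $S=h-R_\epsilon$ is smoothing, and $[D_z,S]=e^{-\epsilon H}$. So (5.1) gives
$$
\varphi(z)=f'(z)+z^{-1}\operatorname{STr}(\eta\,\iota K^a_\infty)=f'(z)-z^{-1}.
$$
Since $f(0)=0$, the proposition follows from Lemma 5.1. ∎

**7.2.** It remains to control $J|_{\mathcal H}$. A universal form, restricted to harmonic fields, involves only $A$, $\mathsf dA$ and $\mathsf d\ell'(x)$. These have total degrees $0$, $1$ and $2$. So an element of $\mathcal U(Y)$ of total degree one restricts to
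$$
\mathsf d\operatorname{str}p(A)\tag{7.2}
$$
for a polynomial $p$. This polynomial can be read off from the case $V=\mathbb C$, $a=z\eta$. For $J^u$, Proposition 4.1 gives $\deg p\le d$.

Call a local one-form $\int\langle\mathsf d\alpha,e(\alpha)\rangle$ *holomorphic* if the Taylor coefficients of $e$ are built from wedge products, smooth $(d,*)$-forms and the derivatives $\partial/\partial w^i$. Such forms are a subcomplex for $\delta$, and $T$ is one of them. On harmonic fields they have degree at most $d$ in $y$ and $\mathsf dy$, since each of these comes with a $(0,1)$-form.

**Lemma 7.2.** *The inclusion of the holomorphic one-forms in $(\Omega^1_{loc},\delta)$ is a quasi-isomorphism.*

*Proof.* Use the filtration of §1.2, and then filter by the degree in $\mathfrak g$. This reduces us to the differential $\bar\partial$ on polydifferential operators. Both sides are complexes of fine sheaves on $Y$, so we can work in a chart.

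There, before symmetrization, the larger complex is the smaller one tensored with a copy of $\mathbb C[\partial_{\bar j},\iota_{\bar j}]$ for each argument. The differential on this factor is $\iota_{\bar j}\mapsto\partial_{\bar j}$. It is a Koszul complex, with cohomology $\mathbb C$. ∎

*Proof of Theorem B.* Convergence is Corollary 6.5. Let $W^{naive}_L-J$ be any quantization. Then $\delta(\mathsf dJ-J_1^u)=T$. By Lemma 7.2, $\mathsf dJ-J^u_1$ is the sum of a holomorphic form and a $\delta$-exact form.

Restrict to harmonic fields, where $\delta$ preserves the degree in $y$. By (7.2), the component of $\mathsf dJ|_{\mathcal H}$ of any degree $k>d$ is $\delta$-exact. Contracting with $y\,\partial/\partial y$ shows that the same is true of $J|_{\mathcal H}$.

So in degrees $k>d$, the exponent in (7.1) is cohomologous to that component of $\operatorname{str}f(A)$. For $k\ge d+2$ this is $(k-1)!\,E_k\operatorname{ch}_k$, by Corollary 6.5. For $k=d+1$ it is a multiple of $\operatorname{ch}_{d+1}$, which is exact by Theorem A(3). This proves the formula for $d\mathrm{Vol}_Y$.

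Now let the quantization be split. By (4.1), and the analogue of (1.2) for $T[-1]B\mathfrak g$, the class of $J|_{\mathcal H}$ is determined by the restrictions of $J^u$ and $\operatorname{tg}\omega$. The form $\omega$ has two kinds of summand.

The first kind is $\tau\operatorname{ch}_k$, where $\tau$ trivializes $\operatorname{Td}_{d+1-k}(Y)$ and $k\le d$. Its transgression is universal. It restricts to (7.2), with $p$ a multiple of $z^k$.

The second kind is $\operatorname{Td}_{d+1-k}(Y)\,c$, where $c$ trivializes $\operatorname{ch}_k$. The pull-back of $c$ to harmonic fields involves only the forms $\eta$ and $\partial\eta$ on $Y$. By bidegree, the transgression is a multiple of
$$
\int_Y\operatorname{Td}_{d+1-k}(Y)\,(\partial\eta)^{k-1}.
$$
This vanishes for $k\ge2$, because $\partial\eta=d\eta$ is exact. It vanishes for $k=1$, because $\chi(Y,\mathcal O)=0$.

Hence $B=\sum_{k\le d}b_k\operatorname{ch}_k$, with $b_k$ independent of $X$. ∎

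For a flat elliptic curve, we can take $J^u=0$ and trivialize $\operatorname{Td}_1=0$ by zero. The symmetry $w\mapsto-w$ makes $f$ even, so $b_1=0$.

## 8. Hopf manifolds and Inoue surfaces

**8.1.** Call $\lambda\ne0$ a *period* if there is a smooth map $v:Y\to\mathbb C^\times$ with $\bar\partial v=\lambda\eta v$. A period allows us to determine the constants $b_k$.

**Proposition 8.1.** *Suppose that $Y$ has genus one and a period $\lambda$. Suppose that $\operatorname{ch}_{d+1}(TX)$ and $\operatorname{Td}_j(Y)$, for $1\le j\le d$, are trivialized. Let $\Theta_0$ be a $\lambda$-periodic meromorphic function of finite order with divisor $m$. After adjusting the trivialization of $\operatorname{Td}_d(Y)$, the split quantization has*
$$
d\mathrm{Vol}_Y=\exp\big(\operatorname{str}f_0(A)\big)\,d\mathrm{Vol}_0,\qquad f_0(z)=\log\frac{z\,\Theta_0'(0)}{\Theta_0(z)}.
$$

*Proof.* Let $\tau_j$ trivialize $\operatorname{Td}_j$, and let $J_1$ be the one-form component of the universal form
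$$
J^u+\sum_{j\ge1}\operatorname{tg}(\tau_j\operatorname{ch}_{d+1-j}).
$$
Then
$$
\delta J_1=O-T_0,\qquad T_0=\frac{1}{d!}\Big(\frac i{2\pi}\Big)^d\int_Y\operatorname{str}\big(\mathsf da\,(\partial a)^d\big).\tag{8.1}
$$
Let $p$ be the polynomial attached to $J_1$ by (7.2). By the proof of Theorem B, the exponent in (7.1) is cohomologous to $\operatorname{str}(f-p)(A)$.

For $s\in[0,1]$ put $G_s=v^sGv^{-s}$. This operator does not depend on the branch of $v^s$. Since $v^{-1}D_zv=D_{z+\lambda}$, we have $\varphi(z;G_1)=\varphi(z+\lambda)$.

Take $V=\mathbb C$, and let $\delta=d_s$ be the de Rham differential in $s$. Put $H=[d_s+D_z,G_s]$, and choose $h$ independent of $s$. As in §2,
$$
\delta\operatorname{STr}(\mathsf dz\,\eta\,he^{-tH})=\operatorname{STr}(\mathsf dz\,\eta\,e^{-tH}).
$$
For degree reasons, the supertrace on the left has no $ds$-component. Its finite part is $\mathsf dz\,\varphi(z;G_s)$.

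Locally on $Y$, conjugation by $v^s$ turns $G_s$ into $G$. It turns $d_s+D_z$ into $d_s+\bar\partial+a$, where
$$
a=(z+s\lambda)\eta+ds\,\log v.
$$
This $a$ satisfies $\delta a=-\bar\partial a$. It is defined up to a constant, so universal forms can be evaluated on it. The finite part of the right side above is $O(a)$. Also $J_1(a)=\mathsf dz\,p'(z+s\lambda)$, again for degree reasons. So (8.1) gives
$$
\delta\Big(\mathsf dz\,\big(\varphi(z;G_s)-p'(z+s\lambda)\big)\Big)=T_0(a).
$$
The right side is a constant multiple of $(z+s\lambda)^{d-1}\,ds\,\mathsf dz$. Integrating over $s$, we find a constant $c$ such that $\varphi(z)-p'(z)-cz^d$ is $\lambda$-periodic.

The functions $\Theta$ and $\Theta_0$ have finite order and the same divisor, so $\varphi+\Theta_0'/\Theta_0$ is a polynomial. A periodic polynomial is constant. Therefore
$$
f-p=f_0+\kappa z+\frac{c}{d+1}\,z^{d+1}
$$
for some $\kappa$. The last term contributes a multiple of $\operatorname{ch}_{d+1}$, which is exact.

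We may add to $\tau_d$ any $\bar\partial$-closed $(d,d-1)$-form $\tau$. This changes $\kappa$ by a non-zero multiple of $\int_Y\tau\wedge\eta$. By Serre duality we can arrange that $\kappa=0$. ∎

The hypothesis on the Todd forms holds whenever $TY$ has a flat holomorphic connection. Indeed, this connection differs from the Chern connection by a $(1,0)$-form, so the Chern–Simons form for $\operatorname{Td}_j$ lies in $F^j$.

**8.2.** *Proof of Theorem C.* The manifold $Y_q$ has a flat holomorphic connection, inherited from $\mathbb C^d$. Choose a real function $\varrho$ on $\mathbb C^d\setminus0$ with $\varrho(qw)=\varrho(w)+1$, and put $\eta=\bar\partial\varrho$. The map $v=e^{2\pi i\varrho}$ shows that $2\pi i$ is a period.

We compute $m$ by the usual method; compare [Mal91]. Multiplication by $e^{z\varrho}$ identifies $(\Omega^{0,*}(Y_q),D_z)$ with the kernel of $q^*-e^z$ on the Dolbeault complex of $\mathbb C^d\setminus0$. This operator is surjective, also over $\mathbb C[[z-\lambda]]$, because $\mathbb Z$ acts freely and properly.

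For $d\ge2$, the cohomology of $\mathbb C^d\setminus0$ lies in degrees $0$ and $d-1$. It is topologically spanned there by the monomials $w^\nu$ and $w^{-\nu-1}$ respectively, with $\nu\in\mathbb N^d$. For $d=1$ both families lie in degree zero. The operator $q^*$ is diagonal, and its eigenvalues accumulate only at $0$ and $\infty$. The long exact sequence gives
$$
m(\lambda)=\#\{\nu:q^\nu=e^\lambda\}+(-1)^{d-1}\,\#\{\nu:q^{-\nu-1}=e^\lambda\}.
$$
The same computation at $z=0$ shows that $Y_q$ has genus one and that $\eta$ spans $H^1(Y_q,\mathcal O)$.

Thus $m$ is the divisor of $\Theta_q$. This function is $2\pi i$-periodic, and has finite order. Proposition 8.1 gives the volume form. The factor $\nu=0$ contributes the Todd class $\prod x_i/(1-e^{-x_i})$, so the Riemann–Roch theorem gives the partition function.

If $X$ is compact Kähler, then $\operatorname{ch}_{d+1}$ vanishes in Hodge cohomology exactly when it has a trivialization in $F^{d+1}$. The last assertion therefore follows from Theorem A(3). ∎

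The two terms in $m$ are supported in disjoint half-planes, so they do not cancel. Hence $\sum_{|\lambda|\le r}|m(\lambda)|$ grows like $r^{d+1}$. It follows that the exponent in Theorem 6.1 and the range of convergence in Theorem B cannot be improved.

**8.3.** Let $Y$ be an Inoue surface of type $S_M$ [Ino74]. It has genus one and first Betti number one, it contains no curves, and it carries a flat holomorphic connection. Its canonical bundle is non-trivial and lies in $\operatorname{Pic}^0(Y)$. Normalize $\eta$ so that the periods are the non-zero elements of $2\pi i\mathbb Z$, and let $D_\kappa$ define the canonical bundle.

A line bundle on $Y$ with a non-zero section is trivial. By Serre duality and Riemann–Roch, $D_z$ is therefore acyclic unless $z\equiv0$ or $z\equiv\kappa$ modulo $2\pi i$. Serre duality also gives $m(\kappa)=-m(0)=-1$. So we can take
$$
\Theta_0(z)=\frac{1-e^{-z}}{1+ye^{-z}},\qquad y=-e^\kappa .
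$$
Let $X$ be a compact complex manifold of dimension $n$, with a trivialization of $\operatorname{ch}_3(TX)$. Proposition 8.1 gives a quantization on $Y$ whose partition function is
$$
(1+y)^{-n}\sum_p y^p\,\chi(X,\Omega_X^p).
$$
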